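\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfc}{{\boldsymbol{c}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bfg}{{\boldsymbol{g}}}
\newcommand{\bfh}{{\boldsymbol{h}}}
\newcommand{\bfk}{{\boldsymbol{k}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bfv}{{\boldsymbol{v}}}
\newcommand{\bfx}{{\boldsymbol{x}}}
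\newcommand{\bfy}{{\boldsymbol{y}}}
\newcommand{\bfz}{{\boldsymbol{z}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[A closed formula for the flex polynomial]{A closed formula for the flex polynomial of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a canonical covariant cutting out the flex
locus of a hypersurface of $\P^n$, for every $n\ge2$. It is the Hessian
determinant for curves and the covariant of Clebsch and Salmon for surfaces,
and it answers a question of Bus\'e, D'Andrea, Sombra and Weimann. The same
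formula applies to complete intersections, and yields equations for all
orders of contact. We also show that, unlike for curves and surfaces, the
flex polynomial is not a symmetric determinant when $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

The inflexion points of a plane curve are cut out by the Hessian determinant
of its equation. The points of a surface in $\P^3$ where some line has contact
of order four are cut out by a covariant going back to Clebsch and Salmon
\cite{Cle61,Sal65}, which has become a standard tool in incidence geometry
\cite{GK15,Kat14}. The purpose of this text is to write down the corresponding
covariant in every dimension.

We start by fixing the notation and recalling what is known. Let $K$ be an
algebraically closed field of characteristic zero, $n\ge2$, and
$\bfx=(x_0,\dots,x_n)$ and $\bfy=(y_0,\dots,y_n)$ two column vectors of
variables. The \emph{polars} $f_k$ of a form $f\in K[\bfx]$ of degree $d$ are
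given by
\[
f(\bfx+t\bfy)=\sum_{k=0}^d f_k(\bfx,\bfy)\frac{t^k}{k!}.
\]
Thus $f_2=\bfy^TH_f\,\bfy$, where $H_f$ is the Hessian matrix. Suppose that
$f$ is squarefree of degree $d\ge n$, and let $V=Z(f)\subset\P^n$. A point of
$V$ is a \emph{flex} if some line has order of contact at least $n+1$ with $V$
at this point.

Bus\'e, D'Andrea, Sombra and Weimann \cite[Theorem 1.1]{BDSW} proved that the
flexes are cut out on $V$ by a form $\rho_V$ of degree
$d\sum_{k=1}^n n!/k-(n+1)!$, characterized modulo $f$ by the congruences
\begin{equation}\label{eq:rho}
\Res(f_1,\dots,f_n,\ell(\bfy))\equiv\ell(\bfx)^{n!}\rho_V \mod f
\end{equation}
for all linear forms $\ell$, the resultant being taken with respect to $\bfy$.
This describes only the class of $\rho_V$, and does so implicitly, since the
resultant itself need not be divisible by $\ell^{n!}$. At the end of
\cite[\S3]{BDSW} they ask for a closed expression for a canonical
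representative, extending those known for $n=2$ and $n=3$.

Since then, Bus\'e and Dedieu \cite{BD} have revisited the case of surfaces,
and Bertone and Weimann \cite{BW} have computed by Chern classes the dimension
and degree of the loci of higher contact on a generic hypersurface. To our
knowledge, no closed expression has been given for any $n\ge4$.

\medskip

Our answer is the following polynomial. Let $H$ be a symmetric matrix of size
$n+1$ and $\bfg=(g_1,\dots,g_{n-2})$ a system of forms in $\bfy$ of positive
degrees $e_1,\dots,e_{n-2}$. Set $N=2e_1\cdots e_{n-2}$. Take two vectors of
variables $\bfu,\bfv$ and a symmetric matrix of variables $Q$, and introduce the
differential operators
\[
\Delta_\bfu=\sum_{a,b}H_{ab}\frac{\partial^2}{\partial u_a\partial u_b},\qquad
\nabla=\Big((1+\delta_{ab})\frac{\partial}{\partial Q_{ab}}\Big)_{a,b},\qquad
\det(I+tH\nabla)=\sum_jD_j\,t^j,
\]
with $\Delta_\bfv$ defined in the same way as $\Delta_\bfu$. We set
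\begin{equation}\label{eq:J}
J(H;\bfg)=\frac{(\Delta_\bfu\Delta_\bfv)^{N/2}}{2^N\,(N/2)!^2}
\sum_{j=0}^{n-1}\frac{(-1)^j}{(N+j)!}\,
D_j\Res(\bfu^T\bfy,\bfv^T\bfy,\bfy^TQ\bfy,\bfg)\Big|_{Q=H}.
\end{equation}
The resultant has degree $N$ in each of $\bfu$ and $\bfv$, so these variables
disappear. The result is a polynomial, homogeneous of degree $3N/2$ in $H$ and
of degree $N/e_i$ in $g_i$.

Our first main result says that this polynomial, evaluated at the polars, is
the flex polynomial.

\begin{theorem}\label{thm:main}
Let $V=Z(f)\subset\P^n$ with $f$ squarefree of degree $d\ge n$, and set
$J_f=J(H_f;f_3,\dots,f_n)\in K[\bfx]$. Then
\begin{equation}\label{eq:main}
J_f\equiv(-1)^{n!/2}(d-1)^{n!}\,\rho_V\mod f .
\end{equation}
Moreover, $J_f$ is a covariant: $J_{f\circ P}=\det(P)^{n!}\,J_f\circ P$ for all
$P\in\GL_{n+1}$.
\end{theorem}

The formula involves no division and no choice, uses only the derivatives of $f$
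of orders $2,\dots,n$, and is the same for all $d$. It gives exactly the Hessian
determinant for $n=2$, and exactly the covariant of Clebsch and Salmon for
$n=3$ (Examples \ref{ex:curve} and \ref{ex:surface}).

This representative can also be singled out without reference to
\eqref{eq:J}. Call a polynomial in the coefficients of $\bfg$ \emph{sectional}
if it is a sum of polynomials, each depending only on the restriction of
$\bfg$ to some linear subspace of codimension two.

\begin{theorem}\label{thm:unique}
Fix $d\ge n$. Among the $\SL_{n+1}$-invariant polynomials in a symmetric matrix
$H$ and forms of degrees $3,\dots,n$ which have multidegree
$(3n!/2,n!/3,\dots,n!/n)$ and are sectional for each fixed $H$, the polynomial
$J$ is the only one satisfying \eqref{eq:main} for all squarefree $f$ of degree
$d$.
\end{theorem}

The construction is not limited to hypersurfaces. Let
$\bff=(f^{(1)},\dots,f^{(c)})$ be forms of degrees $d_1,\dots,d_c$ with zero set
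$X\subset\P^n$, and $\bfk=(k_1,\dots,k_c)$ integers with $1\le k_i\le d_i$ and
$k_1\ge2$. Denote by $X_\bfk$ the set of points $p\in X$ lying on a line along
which each $f^{(i)}$ vanishes at $p$ to order greater than $k_i$. If
$\sum_ik_i<n$, then $X_\bfk=X$. If $\sum_ik_i=n$, we set
\[
J_{\bff,\bfk}=J(H_{f^{(1)}};\bfg)\in K[\bfx],
\]
where $\bfg$ lists the polars $f^{(i)}_k$, $1\le k\le k_i$, other than
$f^{(1)}_1$ and $f^{(1)}_2$. In this case $N=k_1!\cdots k_c!$.

\begin{theorem}\label{thm:ci}
Suppose that $\sum_ik_i=n$. Then $X_\bfk=X\cap Z(J_{\bff,\bfk})$, and
$J_{\bff,\bfk}$ is a covariant, homogeneous in $\bfx$ of degree
\[
N\Big(\sum_{i=1}^cd_i\sum_{k=1}^{k_i}\frac1k-n-1\Big).
\]
For generic $\bff$, the scheme defined by $\bff$ and $J_{\bff,\bfk}$ is a
reduced complete intersection, possibly empty. The equality
$X_\bfk=X\cap Z(J_{\bff,\bfk})$ remains true in every positive characteristic
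that is at least $N+n$ and does not divide $d_1-1$.
\end{theorem}

For $k_1=\dots=k_c=n/c$, this is an equation for the flex locus of a complete
intersection. For $k_i=d_i$, it is an equation for the union of the lines on a
Fano complete intersection of index one. For instance, we obtain a quartic
through the $16$ lines on an intersection of two quadrics in $\P^4$. Degrees of
this kind can be found by intersection theory \cite[Chapters 6 and 11]{EH}; our
contribution is the equation. All remaining orders of contact reduce to this
case.

\begin{corollary}\label{cor:higher}
Suppose that $r=\sum_ik_i>n$. Set
$\widetilde f^{(i)}=f^{(i)}+\sum_{a=n+1}^rx_aG_{i,a}$, where the $G_{i,a}$ are
forms of degree $d_i-1$ in $x_0,\dots,x_r$ with indeterminate coefficients.
Then $X_\bfk$ is cut out on $X$ by the coefficients of
$J_{\widetilde\bff,\bfk}(x_0,\dots,x_n,0,\dots,0)$ with respect to these
indeterminates.
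\end{corollary}

In particular, this gives equations for the hyperflex loci of \cite{BW}, for
every hypersurface. We do not claim that their degrees are the least possible,
nor that the bound on the characteristic in Theorem \ref{thm:ci} is sharp.

\medskip

For $n=2$ and $n=3$, the covariant $J_f$ is, up to sign, the determinant of a
symmetric matrix of size $3$ and $5$, respectively. One would like to have such
an expression in all dimensions. Our second main result shows that there is
none, whichever representative is chosen.

\begin{theorem}\label{thm:det}
Let $d\ge n\ge4$ and let $F$ be the form of degree $d$ with indeterminate
coefficients $\bfc$. Let $M$ be a symmetric matrix over $K[\bfc,\bfx]$ that
vanishes at $\bfc=0$. If $\det(M)\equiv aJ_F \bmod F$ for a nonzero
$a\in K[\bfx]$, then $M$ has size one.
\end{theorem}

Our proof uses the symmetry of $M$, and we do not settle the case of arbitrary
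matrices. For the known determinantal formulae for resultants, see \cite{DD01}.

The idea behind Theorem \ref{thm:main} is that a point $p\in V$ is isotropic
for the quadratic form $H_f(p)$, and that $\rho_V(p)$ is a resultant on the
space $p^\perp/p$. We express $J$ as a Gaussian mean of resultants, in which
anticommuting variables cancel the two superfluous dimensions. This
cancellation is the dimensional reduction of Parisi and Sourlas \cite{PS79}, see
also \cite{BI03}. Building invariants from linear sections goes back to
Clebsch's transfer principle, and a similar lifting problem from $p^\perp/p$
arises in conformal geometry \cite{BEG94}.

\medskip

Section \ref{sec:prelim} collects the facts on resultants and Gaussian means
that we need. In Section \ref{sec:J} we study the polynomial $J$ and prove the
reduction formula. It is applied to polars in Section \ref{sec:flex}, which
contains the proofs of Theorems \ref{thm:main}, \ref{thm:unique} and
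\ref{thm:ci} and of Corollary \ref{cor:higher}. Section \ref{sec:det} is devoted
to Theorem \ref{thm:det}.

\section{Preliminaries on resultants and Gaussian means}\label{sec:prelim}

The resultant of $n+1$ forms in $n+1$ variables is an irreducible polynomial in
their coefficients, defined over $\Z$ and equal to $1$ at powers of the
variables $y_0,\dots,y_n$. It vanishes exactly when the forms have a common
projective zero. Its degree in each form is the product of the degrees of the
others. The following properties can be found in \cite{Jou91} and
\cite[Chapter~3]{CLO05}.

\begin{proposition}\label{prop:res}
Let $g_0,\dots,g_n$ be forms in $\bfy$, and $N$ the product of their degrees.
\begin{enumerate}
\item\label{it:lin} $\Res(g_0\circ P,\dots,g_n\circ P)=\det(P)^N\Res(g_0,\dots,g_n)$
for every square matrix $P$.
\item\label{it:ideal} The resultant does not change if we add to $g_i$ a
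multiple, homogeneous of the same degree, of some $g_j$ with $j\ne i$.
\item\label{it:desc} If $N$ is even, the resultant does not depend on the order
of its arguments. If moreover one of them is a variable $y_a$, it equals the
resultant of the others restricted to $y_a=0$.
\item\label{it:poisson} If $g_0,\dots,g_{n-1}$ define a finite reduced scheme,
the resultant is the product of the values of $g_n$ at representatives of its
points, times a nonzero factor independent of $g_n$.
\end{enumerate}
\end{proposition}

Given a symmetric matrix $C$, the \emph{Gaussian mean with covariance $C$} of a
polynomial $\phi$ is
\[
\E[\phi]=\exp\Big(\frac12\sum_{a,b}C_{ab}\partial_a\partial_b\Big)\phi\,\Big|_{0}.
\]
This makes sense over $K$ and is compatible with linear changes of variables.
For a real positive definite $C$, it is the usual expectation.

Let $A$ be a real $r\times m$ matrix, $r\ge m$, with independent standard normal
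entries. Put $G=A^TA$, and let $G_i$ be its leading principal minor of size $i$,
with $G_0=1$. We use two classical facts, see \cite[Chapters 2 and 3]{Mui82}.
The matrix $AG^{-1/2}$ is independent of $G$, and uniformly distributed among
the matrices with orthonormal columns. The ratios $G_i/G_{i-1}$ are
independent, with laws $\chi^2_{r-i+1}$.

For an even integer $N\ge2$, we write $\mu_s=s(s+2)\cdots(s+N-2)$. Note that
$\mu_1\mu_2=N!$.

\begin{lemma}\label{lem:wishart}
We have $\E[\det(G)^{N/2}]=\mu_{r-m+1}\cdots\mu_r$. If $r=m+2$, then for
$0\le j\le m$,
\[
\E\big[\det(G)^{N/2}\,\textstyle\bigwedge^jG^{-1}\big]
=\displaystyle\mu_3\cdots\mu_{m+2}\,\frac{N!}{(N+j)!}\,I .
\]
\end{lemma}

\begin{proof}
The moments of $\chi^2_s$ of orders $N/2$ and $N/2-1$ are $\mu_s$ and
$\mu_s/(s+N-2)$. This gives the first formula. The second mean is a scalar
matrix, because the law of $G$ is invariant under conjugation by signed
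permutations. By Jacobi's identity on complementary minors, its last diagonal
entry is $\E[G_m^{N/2}G_{m-j}/G_m]$. Compared with the first formula, the
exponents of the ratios with laws $\chi^2_3,\dots,\chi^2_{j+2}$ drop by one,
which divides the mean by $(N+1)\cdots(N+j)$.
\end{proof}

\section{An invariant of a quadric and $n-2$ forms}\label{sec:J}

In this section we study $J(H;\bfg)$ for arbitrary $H$ and $\bfg$. We first
write it as a mean of resultants in $n-1$ variables, and then compute this mean
in the presence of a suitable isotropic vector.

Set $m=n-1$ and $\bfz=(z_1,\dots,z_m)$. For a symmetric matrix $S$ of size $m$
and a system $\bfh$ of forms in $\bfz$ of degrees $e_1,\dots,e_{n-2}$, we denote
by $\res(S;\bfh)$ the resultant of $\bfz^TS\bfz$ and $\bfh$. Let $\nabla'$ be the
analogue of $\nabla$ for the entries of $S$, and put
\[
\res_j=\tr\big({\textstyle\bigwedge^j}\nabla'\big)\res,\qquad
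\res^\flat=\det(I-\nabla')\res=\sum_{j=0}^m(-1)^j\res_j .
\]
The differential of a function $\phi(Q)$ is $\frac12\tr(\nabla\phi\;dQ)$. Hence,
on functions of $S=A^TQA$, the chain rule reads $\nabla=A\nabla'A^T$.

\begin{lemma}\label{lem:inv}
For $P\in\GL_{n+1}$ we have $J(P^THP;\bfg\circ P)=\det(P)^NJ(H;\bfg)$.
\end{lemma}

\begin{proof}
The operator in front of the sum in \eqref{eq:J} computes the Gaussian mean over
independent vectors $\bfu,\bfv$ with covariance $H$. Replace $\bfu$, $\bfv$, $Q$,
$\bfg$ by $P^T\bfu$, $P^T\bfv$, $P^TQP$, $\bfg\circ P$. The covariance becomes
$P^THP$, and the resultant is multiplied by $\det(P)^N$. The matrix $H\nabla$
becomes $(P^THP)(P^{-1}\nabla P^{-T})$, which is conjugate to it, so the $D_j$ do
not change.
\end{proof}

\begin{proposition}\label{prop:mean}
Suppose that $H$ is invertible. Then
\[
\mu_1\cdots\mu_m\,J(H;\bfg)=\det(H)^{N/2}\,\E\big[\res^\flat(A^THA;\bfg\circ A)\big],
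\]
where the mean is over the $(n+1)\times m$ matrices $A$ with independent columns
of covariance $H^{-1}$.
\end{proposition}

\begin{proof}
Both sides obey the transformation rule of Lemma \ref{lem:inv}, so we may take
$H=I$. They are then polynomials in $\bfg$ with rational coefficients, and it
suffices to compare them for real $\bfg$. Let $a_j$ be the mean of
$\res_j(I;\bfg\circ O)$ over the $(n+1)\times m$ matrices $O$ with orthonormal
columns.

Let $\bfu,\bfv$ be linearly independent, with Gram determinant $\Gamma$, and let
the columns of $O$ be an orthonormal basis of their orthogonal complement. By
Proposition~\ref{prop:res},
\[
\Res(\bfu^T\bfy,\bfv^T\bfy,\bfy^TQ\bfy,\bfg)=\Gamma^{N/2}\res(O^TQO;\bfg\circ O).
\]
Since $\det(I+tO\nabla'O^T)=\det(I+t\nabla')$, applying $D_j$ and setting $Q=I$
gives $\Gamma^{N/2}\res_j(I;\bfg\circ O)$. For Gaussian $\bfu,\bfv$, the span of
$O$ is uniformly distributed and independent of $\Gamma$. Lemma
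\ref{lem:wishart} then yields
\begin{equation}\label{eq:first}
J(I;\bfg)=\mu_n\mu_{n+1}\sum_{j=0}^m\frac{(-1)^j}{(N+j)!}\,a_j .
\end{equation}

Now write $A=OT$ with $G=A^TA$ and $T=G^{1/2}$. We have
$\res(TST;\bfh\circ T)=\det(G)^{N/2}\res(S;\bfh)$. Differentiating with respect
to $S$, and taking $S=I$ and $\bfh=\bfg\circ O$, we obtain
\[
\res_j(G;\bfg\circ A)=\det(G)^{N/2}
\Big(\tr\big({\textstyle\bigwedge^jG^{-1}\bigwedge^j\nabla'}\big)\res\Big)(I;\bfg\circ O).
\]
As $G$ and $O$ are independent, Lemma \ref{lem:wishart} and the equality
$N!=\mu_1\mu_2$ show that the mean of this expression is
$\mu_1\cdots\mu_{n+1}\,a_j/(N+j)!$. Taking the alternating sum over $j$ and
comparing with \eqref{eq:first} ends the proof.
\end{proof}

The next theorem is the central step. For $p\in K^{n+1}$ we write
$\partial_p=\sum_ap_a\,\partial/\partial y_a$. We also set $p_0=(1,0,\dots,0)$,
and denote by $H_0$ the matrix of $2y_0y_1+y_2^2+\dots+y_n^2$.

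\begin{theorem}\label{thm:descent}
Let $H$ be invertible, $q=\bfy^TH\bfy$, and $p\ne0$ a vector with $q(p)=0$.
Suppose that each $\partial_pg_i$ lies in the ideal $(q,g_1,\dots,g_{n-2})$.
Then, for every linear form $\ell$,
\[
\Res(p^TH\bfy,q,\bfg,\ell)=(-1)^{N/2}\,\ell(p)^N\,J(H;\bfg).
\]
\end{theorem}

\begin{proof}
By homogeneity and density we may assume that $\ell(p)=1$. Both sides transform
in the same way under a change of coordinates. The subspace
$p^\perp\cap\ker(\ell)$ is nondegenerate, and its orthogonal is a hyperbolic
plane containing $p$. So we may also assume that $p=p_0$, $H=H_0$ and
$\ell\in y_0+Ky_1$. The left-hand side is then $\res(I;\overline\bfg)$, where
$\overline\bfg=\bfg(0,0,\bfz)$. Since $\det(H_0)=-1$, Proposition
\ref{prop:mean} reduces the statement to
\begin{equation}\label{eq:goal}
\E\big[\res^\flat(A^TH_0A;\bfg\circ A)\big]=\mu_1\cdots\mu_m\res(I;\overline\bfg).
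\end{equation}

Let $\alpha$ and $\beta$ be the first two rows of $A$, and $B$ the remaining
square block. Adjoin anticommuting variables $\xi_1,\dots,\xi_m$,
$\eta_1,\dots,\eta_m$ to the ring $K[A]$, obtaining a supercommutative algebra
$\Lambda$. Derivatives with respect to these variables act from the left. Put
\[
L=\sum_{i=1}^m\big(\partial_{\alpha_i}\partial_{\beta_i}+\partial_{\xi_i}\partial_{\eta_i}\big),
\]
and let $\E'\colon\Lambda\to K[B]$ be $\exp(L)$ followed by evaluation at
$\alpha=\beta=\xi=\eta=0$. Write $\alpha(\bfz)=\sum_i\alpha_iz_i$, and likewise
for $\beta,\xi,\eta$. We consider
\[
\widetilde q=q(A\bfz)+2\xi(\bfz)\eta(\bfz)
=2\alpha(\bfz)\beta(\bfz)+2\xi(\bfz)\eta(\bfz)+\bfz^TB^TB\bfz,
\]
a quadratic form with coefficients in the even part of $\Lambda$. Let
$\Psi\in\Lambda$ be the resultant of $\widetilde q$ and $\bfg\circ A$.

By Taylor's formula, $\Psi$ is the value at $(A^TH_0A;\bfg\circ A)$ of
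$\exp\big(\sum_{i,j}\xi_i\eta_j\nabla'_{ij}\big)\res$. The map $\E'$ sends
$\xi_{i_1}\eta_{j_1}\cdots\xi_{i_k}\eta_{j_k}$ to
$(-1)^k\det(\delta_{i_aj_b})_{a,b}$, and so it turns this exponential into
$\det(I-\nabla')$. On the variables $\alpha,\beta$ it is the Gaussian mean
prescribed by $H_0^{-1}=H_0$. Hence the left-hand side of \eqref{eq:goal} is the
mean of $\E'[\Psi]$ over a standard Gaussian matrix $B$.

To compute $\E'[\Psi]$, we use the odd derivations
\[
\theta=\sum_i\big(\xi_i\partial_{\alpha_i}+\beta_i\partial_{\eta_i}\big),\qquad
\kappa=\sum_i\big(\alpha_i\partial_{\xi_i}+\eta_i\partial_{\beta_i}\big).
\]
We claim that $\theta\Psi=0$. Acting on coefficients,
$\theta\widetilde q=2\xi(\bfz)\beta(\bfz)-2\xi(\bfz)\beta(\bfz)=0$ and
\[
\theta(g_i\circ A)=\xi(\bfz)\cdot(\partial_pg_i)\circ A .
\]
By hypothesis, $\partial_pg_i$ is a combination of $q$ and of the $g_j$ of degree
less than $e_i$. Moreover $\xi(\bfz)\,q(A\bfz)=\xi(\bfz)\,\widetilde q$, because
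$\xi(\bfz)^2=0$. Thus $\theta(g_i\circ A)$ is a sum of terms, each the product of
an element of $\Lambda$, a monomial in $\bfz$, and one of the \emph{other}
arguments of $\Psi$. By Proposition \ref{prop:res}\eqref{it:ideal}, the derivative
of the resultant in its argument $g_i\circ A$ along a monomial times another
argument vanishes identically. The claim follows from the chain rule.

The derivation $\theta$ preserves the total degree in $\alpha,\beta,\xi,\eta$.
Checking on generators, $\theta\kappa+\kappa\theta$ is multiplication by this
degree. Therefore every component of $\Psi$ of positive degree lies in the image
of $\theta$. On the other hand,
\[
[\partial_{\alpha_i}\partial_{\beta_i},\theta]=\partial_{\alpha_i}\partial_{\eta_i},\qquad
[\partial_{\xi_i}\partial_{\eta_i},\theta]=-\partial_{\alpha_i}\partial_{\eta_i},
\]
so $L$ commutes with $\theta$. The image of $\theta$ vanishes at
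$\alpha=\beta=\xi=\eta=0$, whence $\E'\circ\theta=0$. It follows that $\E'[\Psi]$
is the component of degree zero of $\Psi$, namely
\[
\res(B^TB;\overline\bfg\circ B)=\det(B)^N\res(I;\overline\bfg).
\]
By Lemma \ref{lem:wishart}, $\E[\det(B)^N]=\mu_1\cdots\mu_m$, and
\eqref{eq:goal} follows.
\end{proof}

\begin{corollary}\label{cor:restrict}
If $\bfg$ involves only $y_2,\dots,y_n$, then $J(I;\bfg)=\res(I;\bfg)$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:descent} with $p=p_0$ and $\ell=y_0$ gives
$J(H_0;\bfg)=(-1)^{N/2}\res(I;\bfg)$. Now apply Lemma \ref{lem:inv} to a change
of the coordinates $y_0,y_1$ taking $I$ to $H_0$.
\end{proof}

\section{The covariant equation of the flex locus}\label{sec:flex}

In this section we specialize the results above to polars. Let $\bff$ and
$\bfk$ be as in Theorem \ref{thm:ci}. For a linear form $\ell$, denote by
$R_\ell\in K[\bfx]$ the resultant with respect to $\bfy$ of $\ell(\bfy)$ and the
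$n$ polars $f^{(i)}_k$, $1\le k\le k_i$.

\begin{proposition}\label{prop:identity}
The polynomial $J_{\bff,\bfk}$ is a covariant of weight $N$. At every common zero
$p\in K^{n+1}\setminus\{0\}$ of $\bff$,
\begin{equation}\label{eq:identity}
\ell(p)^N\,J_{\bff,\bfk}(p)=(-1)^{N/2}(d_1-1)^N\,R_\ell(p).
\end{equation}
Both statements also hold in every characteristic at least $N+n$.
\end{proposition}

\begin{proof}
We have $(f\circ P)_k(\bfx,\bfy)=f_k(P\bfx,P\bfy)$, so the covariance follows from
Lemma \ref{lem:inv}. Since $R_\ell$ transforms in the same way, we may assume
that $p=p_0$.

The systems $\bff$ vanishing at $p_0$ form a linear space. The matrix
$H=H_{f^{(1)}}(p_0)$ is invertible on a dense subset of it, because $H_0$ is the
Hessian matrix at $p_0$ of
\begin{equation}\label{eq:model}
\phi_d=\frac{x_0^{d-1}x_1}{d-1}+\frac{x_0^{d-2}}{2}(x_2^2+\dots+x_n^2)
\end{equation}
for every $d\ge2$. So we may assume that $H$ is invertible. Euler's identity
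gives, for any form $f$ of degree $d$,
\[
\partial_pf_k(p,\bfy)=k(d-k+1)f_{k-1}(p,\bfy).
\]
In particular $p^TH\bfy=(d_1-1)f^{(1)}_1(p,\bfy)$ and $p^THp=0$. Also, for each
member $g$ of $\bfg$, the form $\partial_pg$ is either zero, or a multiple of
$\bfy^TH\bfy$, or a multiple of another member of $\bfg$. Hence Theorem
\ref{thm:descent} applies, and it gives \eqref{eq:identity}.

The covariance, and the equality \eqref{eq:identity} at $p_0$, are polynomial
identities with coefficients in $\Z[1/(N+n-1)!]$. They can therefore be reduced
modulo any prime at least $N+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:identity} with $c=1$ and $k_1=n$. As $f$ is
squarefree, \eqref{eq:identity} is a congruence modulo $f$. Comparing it with
\eqref{eq:rho}, for a linear form $\ell$ not dividing $f$, we get \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
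Let $p\in X$ and choose $\ell$ with $\ell(p)\ne0$. The lines through $p$
correspond to the points $y$ of $Z(\ell)$. Such a line has the required contact
if and only if $f^{(i)}_k(p,y)=0$ for all $i$ and $1\le k\le k_i$. Thus
$p\in X_\bfk$ if and only if $R_\ell(p)=0$, which by \eqref{eq:identity} means
that $J_{\bff,\bfk}(p)=0$. This argument is valid in the positive
characteristics of the statement, where $n!$ and $d_1-1$ are invertible.

The matrix $H_{f^{(1)}}$ contributes $\frac{3N}{2}(d_1-2)$ to the degree, and each
polar $f^{(i)}_k$ in $\bfg$ contributes $\frac Nk(d_i-k)$. The total is
$\sum_i\sum_{k\le k_i}\frac Nk(d_i-k)-N$, which is the stated value.

Finally, consider the scheme of pairs $(\bff,p)$, with $p\in\P^n$, defined by
$\bff(p)=0$ and $J_{\bff,\bfk}(p)=0$. By covariance it is a locally trivial
fibration over $\P^n$. Its fibre over $p_0$ is the hypersurface $R_{y_0}(p_0)=0$
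in the linear space $\bff(p_0)=0$. There the forms
$f^{(i)}_k(p_0,(0,y_1,\dots,y_n))$, $1\le k\le k_i$, have independent
indeterminate coefficients, so their resultant $R_{y_0}(p_0)$ is irreducible.
The scheme is therefore integral, of codimension $c+1$. In characteristic zero,
its fibre over a generic $\bff$ is then reduced, and is empty or of codimension
$c+1$ in $\P^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:higher}]
Let $p\in X\subset\P^n\subset\P^r$. By Theorem \ref{thm:ci} in $\P^r$, the
polynomial $J_{\widetilde\bff,\bfk}$ vanishes at $p$ if and only if some line of
$\P^r$ has the required contact with $\widetilde\bff$ at $p$. If $p\in X_\bfk$,
this holds for every choice of the $G_{i,a}$.

Suppose that $p\notin X_\bfk$, so that no line of $\P^n$ has this contact. On a
line through $p$ that is not contained in $\P^n$, some $x_a$ with $a>n$ has a
simple zero at $p$. Since $k_i\le d_i$, the Taylor coefficients of orders
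$1,\dots,k_i$ of $\widetilde f^{(i)}$ along this line can be prescribed at will
by choosing $G_{i,a}$. So each such line imposes $r$ independent affine
conditions on the $G_{i,a}$. These lines form a family of dimension $r-1$, and
hence $J_{\widetilde\bff,\bfk}(p)\ne0$ for a generic choice of the $G_{i,a}$.
\end{proof}

We now turn to the characterization of $J$, for which we need a lemma.

\begin{lemma}\label{lem:sectional}
A sectional polynomial is zero if it vanishes at every system $\bfg$ that can be
expressed in terms of $n-1$ linear forms.
\end{lemma}

\begin{proof}
Let $\cP_0$ be the ring of polynomials in the coefficients of
$\bfg(0,0,y_2,\dots,y_n)$. It consists of the polynomials in $\bfg$ that are fixed
by the rescalings of $y_0$ and $y_1$, and it generates the $\GL_{n+1}$-module
$\cP$ of sectional polynomials. The elements of $\cP$ satisfying the hypothesis
form a submodule $\cP'$. By complete reducibility there is an equivariant
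projection $\cP\to\cP'$, and it maps $\cP_0$ into $\cP_0\cap\cP'$. This
intersection is zero, since its elements vanish at all systems in
$y_2,\dots,y_n$. As $\cP_0$ generates $\cP$, we get $\cP'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For fixed $H$, the polynomial $J(H;\bfg)$ is a linear combination of the
coefficients of $\Res(\bfu^T\bfy,\bfv^T\bfy,\bfy^TQ\bfy,\bfg)$ with respect to
$\bfu,\bfv,Q$. By interpolation, it is a linear combination of values of this
resultant with $\bfu,\bfv$ linearly independent. Each value depends only on the
restriction of $\bfg$ to $\bfu^T\bfy=\bfv^T\bfy=0$. So $J$ is sectional, and it has
the other properties by Lemma \ref{lem:inv} and Theorem \ref{thm:main}.

Let $J'$ be the difference of two polynomials as in the statement. By density,
$J'(H_f;f_3,\dots,f_n)$ vanishes at $p_0$ for every $f$ of degree $d$ with
$f(p_0)=0$. With $\phi_d$ as in \eqref{eq:model}, take
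\[
f=\phi_d+\sum_{k=3}^n\frac{t^{k-2}}{k!}\,x_0^{d-k}\,h_k(x_2,\dots,x_n),
\]
where $t\in K$ and $h_k$ is any form of degree $k$. Then $H_f(p_0)=H_0$, and
$f_k(p_0,\bfy)$ equals $t^{k-2}h_k(y_2,\dots,y_n)$ plus terms of lower degree in
$t$. Since $J'$ is multihomogeneous, the top coefficient in $t$ gives
$J'(H_0;h_3,\dots,h_n)=0$.

The orbit of $\langle y_2,\dots,y_n\rangle$ under the special orthogonal group of
$H_0$ is dense among the $(n-1)$-dimensional spaces of linear forms. Hence
$J'(H_0;\cdot)$ satisfies the hypothesis of Lemma \ref{lem:sectional}, and so it
is zero. By invariance and homogeneity, $J'=0$.
\end{proof}

\begin{example}\label{ex:curve}
For $n=2$ the system $\bfg$ is empty and $N=2$. By Lemma \ref{lem:inv} and
Corollary \ref{cor:restrict}, $J(H)=\det(H)$. Hence $J_f$ is the Hessian
determinant, and \eqref{eq:main} reads $\det(H_f)\equiv-(d-1)^2\rho_V$, in
agreement with \cite[\S3]{BDSW}.
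\end{example}

\begin{example}\label{ex:surface}
Let $n=3$ and $g=\sum C_{abc}\,y_ay_by_c$ with $C$ a symmetric tensor. Set
$\tau_a=\sum_bC_{abb}$, and denote sums of squares of components by $|C|^2$ and
$|\tau|^2$. The quaternary cubics split into two nonisomorphic irreducible
modules under the orthogonal group, so the invariant quadratic form $J(I;g)$ is a
linear combination of $|C|^2$ and $|\tau|^2$. These two are already linearly
independent on binary cubics, where Corollary \ref{cor:restrict} gives
\[
J(I;g)=(C_{222}-3C_{233})^2+(C_{333}-3C_{223})^2=4|C|^2-3|\tau|^2 .
\]
Thus $J(I;g)=4|C|^2-3|\tau|^2$ for all $g$. Now set $h=\det(H_f)$,
$U=\adj(H_f)$ and
\[
\Theta=\sum_{a,b}U_{ab}\frac{\partial h}{\partial x_a}\frac{\partial h}{\partial x_b},\qquad
T=\sum_{a,b}U_{ab}\tr\Big(\frac{\partial U}{\partial x_a}\frac{\partial H_f}{\partial x_b}\Big).
\]
At a point where $H_f=I$, and with $g=f_3$, we find $\Theta=|\tau|^2$ and
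$T=|\tau|^2-|C|^2$. By covariance,
\[
J_f=\Theta-4hT=-\det\begin{pmatrix}H_f&\grad h\\(\grad h)^T&4T\end{pmatrix}.
\]
This is the classical covariant of degree $11d-24$, see \cite{Cle61} and
\cite[Articles 589--597]{Sal65}.
\end{example}

\section{Symmetric determinantal formulae}\label{sec:det}

In this section we assume that $n\ge4$ and prove Theorem \ref{thm:det}. As usual
for determinantal hypersurfaces \cite{Bea00}, we study the cokernel of the matrix
as a Cohen--Macaulay module.

Let $\A$ be the affine space of systems $\bfg=(g_1,\dots,g_n)$ of forms of degrees
$1,\dots,n$ in $n$ variables. We denote by $Z(\bfg)\subset\P^{n-1}$ the scheme
defined by $\bfg$, and by $\cR\subset\A$ the hypersurface $\Res=0$. Set
\[
Y=\{(\bfg,p)\mid p\in Z(\bfg)\},\qquad
Y_2=\{(\bfg,p,p')\mid p,p'\in Z(\bfg),\ p\ne p'\}.
\]
These are vector bundles over $\P^{n-1}$ and over the space of pairs of distinct
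points. So they are smooth and irreducible, with $\dim Y=\dim\cR=\dim Y_2+1$. The
Picard group of $Y$ is freely generated by $\cO(1)$, and its invertible functions
are constant.

Let $\pi\colon Y\to\cR$ be the projection, and $\cD\subset\cR$ the locus where
$Z(\bfg)$ is not a single reduced point. Let $\widetilde\cD\subset Y$ be the
closure of the image of $Y_2$, and put $\sigma=n(n-1)/2$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item\label{it:nc} For $r=2,3,4$ there is a point of $\cR$ near which, in \'etale
coordinates, $\Res=t_1\cdots t_r$ and $Y$ is the disjoint union of the $r$
branches.
\item\label{it:D} The map $\pi$ is an isomorphism outside $\cD$. The locus $\cD$
is irreducible, and its generic point is as in \eqref{it:nc} with $r=2$.
\item\label{it:small} The locus where $\dim Z(\bfg)\ge1$ has codimension at least
$3$ in $\cR$, and its preimage has codimension at least $2$ in $Y$.
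\item\label{it:adj} $\cO_Y(-\widetilde\cD)\simeq\cO(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take four points in general position in a plane of $\P^{n-1}$. Their ideal is
generated in degrees at most $2$, and it contains a nonzero linear form $g_1$
because $n\ge4$. By Bertini's theorem, $g_1$ and generic forms
$g_2,\dots,g_{n-1}$ in this ideal define a finite reduced scheme. The four points
impose independent conditions on the forms of degree $n$. We can choose $g_n$
vanishing at $r$ of them and at no other point of the finite scheme. The points
of this scheme deform \'etale locally with $g_1,\dots,g_{n-1}$, and the values of
$g_n$ at the $r$ chosen ones are part of a system of coordinates. Now
\eqref{it:nc} follows from Proposition \ref{prop:res}\eqref{it:poisson}.

A proper map is a closed immersion near a fibre consisting of one reduced point,
which gives the first part of \eqref{it:D}. The systems in $\cD$ are those
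vanishing on a subscheme of length two. So $\cD$ is the image of a vector bundle
over the irreducible Hilbert scheme of such subschemes, and the rest follows from
\eqref{it:nc}.

If the fibres of $\pi$ have dimension $e\ge1$ over a locally closed set $\Sigma$,
then $\dim\Sigma+2e\le\dim Y_2=\dim\cR-1$. This proves \eqref{it:small}.

Adjunction in $\A\times\P^{n-1}$ gives $\omega_Y\simeq\cO(\sigma)$. By
\eqref{it:D} and \eqref{it:small}, the only prime divisor of $Y$ lying over $\cD$
is $\widetilde\cD$. So the Poincar\'e residue form of $\cR$ pulls back to a
rational volume form with divisor $-\widetilde\cD$, and \eqref{it:adj} follows.
\end{proof}

\begin{lemma}\label{lem:notCM}
For $j\le\sigma-3$, the module $\pi_*\cO(j)$ is not Cohen--Macaulay.
\end{lemma}

\begin{proof}
Take $\bfg=(0,0,g_3,\dots,g_n)$ such that $C=Z(\bfg)$ is a smooth curve. Since
$\omega_C=\cO_C(\sigma-3)$, we have $H^1(C,\cO(j))\ne0$. Near $\bfg$ the fibres of
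$\pi$ have dimension at most one, so $R^1\pi_*$ commutes with base change there,
and $R^1\pi_*\cO(j)\ne0$.

Localize $\cR$ at a generic point $\mathfrak p$ of the support of this sheaf. By
Lemma \ref{lem:geom}\eqref{it:small}, the local ring has dimension at least $3$,
and the closed fibre has codimension at least $2$ in the localized $Y$. The
nonzero group $H^1(Y,\cO(j))$ therefore injects into the first cohomology group
of the complement of this fibre. As $R^1\pi_*\cO(j)$ vanishes on the punctured
spectrum, the latter group is $H^2_{\mathfrak p}(\pi_*\cO(j))$. Hence
$\pi_*\cO(j)$ has depth at most $2$ at $\mathfrak p$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $M$ be a symmetric matrix of polynomials on $\A$ with $\det(M)=\Res$. Then its
cokernel $\cM$ is isomorphic to $\cO_\cR$.
\end{proposition}

\begin{proof}
The module $\cM$ is Cohen--Macaulay of rank one on $\cR$. In particular it is
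torsion-free, and an inclusion of $\cM$ in a torsion-free module is an equality
as soon as it is one in codimension at most one.

The pullback of $\adj(M)$ to $Y$ is symmetric and generically of rank one. Since
$Y$ is smooth, we can write it as $h\,ww^T$. Here $w$ is a vector of sections of a
line bundle $\mathcal L$ with no common zero in codimension one, and $h$ is a
section of $\mathcal L^{-2}$. We have $Mw=0$, so $\cM$ identifies with the
submodule of $\pi_*\mathcal L$ generated by the entries of $w$. Jacobi's formula
for the differential of a determinant gives, as sections of $\pi^*\Omega^1_\A$,
\begin{equation}\label{eq:jacobi}
d\Res=h\;w^T(dM)\,w .
\end{equation}
By Lemma \ref{lem:geom}, the left-hand side vanishes to order one along
$\widetilde\cD$, and along no other divisor. Hence the divisor of $h$ is either
$\widetilde\cD$ or zero.

Suppose that it is $\widetilde\cD$. Then $\mathcal L\simeq\cO(\sigma/2)$ by Lemma
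\ref{lem:geom}\eqref{it:adj}. Let $\bfg$ be a generic point of $\cD$, with zeros
$p,p'$. By \eqref{eq:jacobi}, the values of $w^T(dM)w$ at $(\bfg,p)$ and $(\bfg,p')$
are nonzero multiples of $dt_1$ and $dt_2$. So the values of $w$ at these two
points are linearly independent, and its entries generate $\pi_*\mathcal L$ at
$\bfg$. They also generate it at all other points of codimension at most one,
whence $\cM=\pi_*\cO(\sigma/2)$. But $n\ge4$ implies $\sigma/2\le\sigma-3$,
contradicting Lemma \ref{lem:notCM}.

Thus $h$ vanishes nowhere, $\mathcal L$ is trivial, and we may take $h=1$. Since
$ww^T$ depends only on $\bfg$ and $Y_2$ is irreducible, there is a constant
$\varepsilon=\pm1$ with $w(\bfg,p')=\varepsilon\,w(\bfg,p)$ on $Y_2$.

If $\varepsilon=-1$, then $w$ vanishes over every system with three distinct
zeros. Consider the point of Lemma \ref{lem:geom}\eqref{it:nc} with $r=4$, and the
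branch $t_1=0$. There the entries of $w$ vanish on the three subspaces
$t_i=t_j=0$, $2\le i<j\le4$, so they lie in the ideal $(t_2t_3,t_2t_4,t_3t_4)$. The
right-hand side of \eqref{eq:jacobi} then vanishes to order at least $4$ at this
point. This is impossible, because the left-hand side is $t_2t_3t_4\,dt_1$.

Hence $\varepsilon=1$. The entries of $w$ agree on the two branches along $\cD$, so
they are regular on $\cR$ in codimension one. They are then regular everywhere,
since $\cR$ is a hypersurface. So $\cM$ is an ideal of $\cO_\cR$ that equals
$\cO_\cR$ in codimension one, and we conclude that $\cM=\cO_\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By the covariance of $J_F$, we may assume that $a(p_0)\ne0$. Specialize $\bfx$ to
$p_0$, and $F$ to $\sum_{k=1}^nx_0^{d-k}g_k(x_1,\dots,x_n)/k!$. By
\eqref{eq:identity} with $\ell=y_0$, this turns $J_F$ into a nonzero constant
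times $\Res(g_1,\dots,g_n)$. After rescaling, $M$ becomes a matrix as in
Proposition \ref{prop:cyclic}, and so its cokernel is cyclic. But this matrix
vanishes at the origin of $\A$, so the fibre of its cokernel there has dimension
equal to the size of $M$. This size is therefore one.
\end{proof}

\begin{thebibliography}{BDSW20}

\bibitem[BEG94]{BEG94}
T.~N. Bailey, M.~G. Eastwood, and C.~R. Graham, \emph{Invariant theory for
conformal and CR geometry}, Ann. of Math. (2) \textbf{139} (1994), 491--552.

\bibitem[Bea00]{Bea00}
A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48}
(2000), 39--64.

\bibitem[BW25]{BW}
C.~Bertone and M.~Weimann, \emph{Hyperflex loci of hypersurfaces}, e-print
arXiv:2502.02075, 2025.

\bibitem[BI03]{BI03}
D.~C. Brydges and J.~Z. Imbrie, \emph{Branched polymers and dimensional
reduction}, Ann. of Math. (2) \textbf{158} (2003), 1019--1039.

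\bibitem[BDSW20]{BDSW}
L.~Bus\'e, C.~D'Andrea, M.~Sombra, and M.~Weimann, \emph{The geometry of the flex
locus of a hypersurface}, Pacific J. Math. \textbf{304} (2020), 419--437, e-print
arXiv:1804.08025.

\bibitem[BD18]{BD}
L.~Bus\'e and T.~Dedieu, \emph{Generalized weight properties of resultants and
discriminants, and applications to projective enumerative geometry}, e-print
arXiv:1811.10692, 2018.

\bibitem[Cle61]{Cle61}
A.~Clebsch, \emph{Zur Theorie der algebraischen Fl\"achen}, J. Reine Angew. Math.
\textbf{58} (1861), 93--108.

\bibitem[CLO05]{CLO05}
D.~A. Cox, J.~B. Little, and D.~O'Shea, \emph{Using algebraic geometry}, second
ed., Grad. Texts in Math., vol. 185, Springer, 2005.

\bibitem[DD01]{DD01}
C.~D'Andrea and A.~Dickenstein, \emph{Explicit formulas for the multivariate
resultant}, J. Pure Appl. Algebra \textbf{164} (2001), 59--86.

\bibitem[EH16]{EH}
D.~Eisenbud and J.~Harris, \emph{3264 and all that}, Cambridge Univ. Press, 2016.

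\bibitem[GK15]{GK15}
L.~Guth and N.~H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the
plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem[Jou91]{Jou91}
J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90}
(1991), 117--263.

\bibitem[Kat14]{Kat14}
N.~H. Katz, \emph{The flecnode polynomial: a central object in incidence
geometry}, Proc. ICM 2014, vol.~III, 2014, pp.~303--314.

\bibitem[Mui82]{Mui82}
R.~J. Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, 1982.

\bibitem[PS79]{PS79}
G.~Parisi and N.~Sourlas, \emph{Random magnetic fields, supersymmetry, and
negative dimensions}, Phys. Rev. Lett. \textbf{43} (1979), 744--745.

\bibitem[Sal65]{Sal65}
G.~Salmon, \emph{A treatise on the analytic geometry of three dimensions},
vol.~II, fifth ed., reprinted by Chelsea, 1965.

\end{thebibliography}

\end{document}
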